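\documentclass[nofootinbib,preprint,amsmath,amssymb]{revtex4}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title{\bf Unitary quantum LTB model for the non-marginal case\\
and its continuum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a unitary Dirac quantization of the
Lema\^{\i}tre--Tolman--Bondi (LTB) model in which one factor ordering serves
for all energies of the dust shells. We first prove that, if the dust energy
is positive and local, a continuum of independent quantum shells cannot move.
The mass must be carried by discrete layers. On states with arbitrarily many
layers we represent the constraint algebra without anomaly and give the
general solution of all constraints in terms of confluent hypergeometric
functions. The evolution is unitary across the horizon, and the expected
curvature of each shell stays bounded. A classical cloud of mass $M$ is
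recovered from $n\to\infty$ equal layers if and only if
$n\,m_{\rm P}^2/M^2\to0$.
\end{abstract}

\maketitle

\section{Introduction}

Whether quantum gravity halts gravitational collapse can at present be decided
only within models. A convincing model should contain inhomogeneous matter,
possess a conserved probability, and return the classical solutions in a
controlled limit. The simplest candidate is the spherical dust cloud of
Lema\^{\i}tre, Tolman, and Bondi (LTB) \cite{LTB}.

Its canonical description goes back to Vaz, Witten, and Singh \cite{VWS}, who
combined the methods of \cite{Kuchar,BK} for marginally bound dust. Kiefer,
M\"uller-Hill, and Vaz \cite{KMV} admitted an arbitrary energy function $E$
and found exact solutions of the lattice-regularized quantum constraints. These
states have been applied to Hawking radiation and black-hole entropy
\cite{KMSV,VW11}. They have three limitations. The factor ordering depends on
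$E$, so that states of different energy solve different equations and cannot
be superposed; a similar dependence on the cosmological constant is criticized
in \cite{FGK}. The states are products over the shells. Finally, they are not
part of a unitary theory, and singularity avoidance was left open.

Unitary evolution and a bounce are known for thin null shells \cite{HK}, for a
single shell of a marginally bound cloud \cite{KS,KM24}, and for the
homogeneous non-marginal cloud \cite{KM23}. Recently, Cafaro and Soltani
\cite{CS} assembled a loop-quantized marginal cloud from single shells, under
the assumption that the shells decouple. Discrete mass distributions were used
earlier by Vaz and Witten \cite{VW01}, who discarded the resulting divergent
potential term, and by Casadio \cite{Casadio}, who quantized the geodesic
motion in each layer. We know of no previous construction of a physical Hilbert
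space from the constraints of the inhomogeneous non-marginal model.

Here we give such a construction and remove the three limitations. Our factor
ordering is independent of $E$, we obtain all solutions in our representation,
including the entangled ones, and we prove unitarity and singularity avoidance.
The cloud consists of discrete layers. We prove that some such discreteness is
unavoidable, and we determine exactly how fine the layers may be if the
classical theory is to be recovered.

In Sec.~II we find variables in which the Hamiltonian constraint is ultralocal
and in which layers are exact classical subsystems. Sec.~III contains the
quantum theory, and Sec.~IV discusses its scope. The spectral analysis, the
curvature estimate, and the construction of wave packets are carried out in
Appendices A, B, and C. We put $G=c=1$, so that $m_{\rm P}^2=\hbar$.

\section{The classical LTB model}

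\subsection{Metric and constraints}

With dust proper time $\tau$ and shell label $\rho$, the metric and the
equation of motion are
\begin{equation}\label{ltb}
g=-\dd\tau^2+\frac{(\partial_\rho R)^2}{1+2E}\,\dd\rho^2+R^2\dd\Omega^2\,,
\qquad (\partial_\tau R)^2=\frac FR+2E\,.
\end{equation}
Here $F(\rho)/2$ is the mass enclosed by the shell and $E(\rho)>-1/2$. We write
$M$ for the total mass and abbreviate
\begin{equation}
\cF=1-F/R\,,\qquad a=(1+2E)^{-1/2}\,.
\end{equation}
The canonical variables of \cite{KMV} are $\tau$, $R$, and $\Gamma=F'$,
together with their momenta. They are functions of a radial coordinate $r$, a
prime stands for $\partial_r$, and $F(0)=0$. The constraints are
\begin{align}
H&=P_\tau^2+\cF P_R^2-\frac{\Gamma^2}{4\cF}\approx0\,,\label{H}\\
H_r&=\tau'P_\tau+R'P_R-\Gamma P_\Gamma'\approx0\,,\label{Hr}
\end{align}
and $P_\tau=a\Gamma/2\geq0$ is the density of rest mass. As in \cite{KMV}, we
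take these constraints as the definition of the system to be quantized. We
assume that the dust has compact support.

\subsection{Scale-free variables}

The constraint \eqref{H} is not local, because $\cF$ contains
$F=\int_0^r\Gamma\,\dd\tilde r$. This can be cured by measuring radius and time
of each shell in units of its own Schwarzschild radius. Where $F>0$ we define
\begin{equation}\label{new}
s=\frac\tau F\,,\quad x=\frac RF\,,\quad
\Lambda=\frac{(F^2)'}{4}=\frac{F\Gamma}{2}\,,\quad
P_s=FP_\tau\,,\quad P_x=FP_R\,.
\end{equation}
Then
\[
P_\tau\delta\tau+P_R\delta R
=P_s\delta s+P_x\delta x+(sP_s+xP_x)\frac{\delta F}{F}\,,\qquad
\delta F(r)=\frac2F\int_0^r\dd\tilde r\,\delta\Lambda\,.
\]
We integrate $P_\Gamma\delta\Gamma$ by parts and exchange the order of the
integrations. The Liouville form becomes
$\int\dd r\,(P_s\delta s+P_x\delta x-\theta\,\delta\Lambda)$, with
\begin{equation}\label{theta}
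\theta(r)=-\frac{P_\Gamma(\infty)}{M}
+2\int_r^\infty\dd\tilde r\left(\frac{P_\Gamma'}{F}
-\frac{sP_s+xP_x}{F^2}\right).
\end{equation}
The transformation is therefore canonical, and $\Lambda$ is the momentum
conjugate to $\theta$. From \eqref{theta} one has
$\theta'\Lambda=-\Gamma P_\Gamma'+(sP_s+xP_x)\Gamma/F$, and the constraints
turn into
\begin{align}
F^2H&=P_s^2+\cF P_x^2-\frac{\Lambda^2}{\cF}\,,\qquad
\cF=1-\frac1x\,,\label{Hnew}\\
H_r&=s'P_s+x'P_x+\theta'\Lambda\,.\label{Hrnew}
\end{align}
The mass function has dropped out. These are, incidentally, the constraints of
a null string \cite{null} in the fixed metric
$\dd s^2+\dd x^2/\cF-\cF\dd\theta^2$.

For positive dust energy, \eqref{Hnew} is equivalent to
\begin{equation}\label{C}
C=P_s-\sqrt{\Lambda^2/\cF-\cF P_x^2}\approx0\,.
\end{equation}
This is $F$ times the square-root constraint of \cite{KMV}. It is an
ultralocal density of weight one, so the smeared constraints obey
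\begin{equation}\label{algebra}
\begin{gathered}
\{C[N_1],C[N_2]\}=0\,,\qquad \{H_r[\xi],C[N]\}=C[\xi N']\,,\\
\{H_r[\xi_1],H_r[\xi_2]\}=H_r[\xi_1\xi_2'-\xi_2\xi_1']\,.
\end{gathered}
\end{equation}
With $P_s=a\Lambda$ and $P_x=p\Lambda$ the constraint reads
$a^2=1/\cF-\cF p^2$. It conserves $\Lambda$ and $a$ and generates the motion
\begin{equation}\label{motion}
u\equiv\frac{\dd x}{\dd s}=\frac{\cF p}{a}\,,\qquad
u^2=\frac1{a^2}-\cF=\frac1x+2E\,,\qquad
\frac{\dd u}{\dd s}=-\frac{1}{2x^2}\,.
\end{equation}
Since $u=\partial_\tau R$, this is \eqref{ltb}.

\subsection{Self-similar layers}\label{layers}

Choose $n$ disjoint intervals of $r$. On each of them let $s$, $x$, $\theta$,
$a$, and $p$ be constant, with $a^2=1/\cF-\cF p^2$, and let $\Lambda\geq0$ have
the integral $\lambda_j>0$ over the $j$th interval. Elsewhere put
$\Lambda=P_s=P_x=0$. Both constraints then hold exactly, and the evolution
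preserves this form if the lapse is constant on each interval. We call the
dust in one interval a \emph{layer}. The $j$th layer consists of the shells
\begin{equation}\label{Fj}
F_{j-1}<F\leq F_j\,,\qquad F_j=2\sqrt{\lambda_1+\dots+\lambda_j}\,,
\end{equation}
and these shells move as in a self-similar LTB solution,
\begin{equation}\label{selfsim}
R(\tau,F)=F\,x_j(\tau/F)\,.
\end{equation}
The total mass is given by $M^2=\sum_j\lambda_j$.

Let $P_{s,j}=a_j\lambda_j$ and $P_{x,j}=p_j\lambda_j$. Up to an exact term the
Liouville form reduces to
$\sum_j(P_{s,j}\delta s_j+P_{x,j}\delta x_j+\lambda_j\delta\theta_j)$, and
\begin{equation}\label{Clayer}
C[N]=\sum_jN_j\left(P_{s,j}
-\sqrt{\lambda_j^2/\cF(x_j)-\cF(x_j)P_{x,j}^2}\right).
\end{equation}
Neither expression depends on the widths of the intervals. We may thus shrink
them to points, $\Lambda=\sum_j\lambda_j\delta(r-r_j)$, without any
approximation. In the old variables a delta function in $\Gamma$ would be
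multiplied by a function of $F$, which jumps at the same point. No such
ambiguity occurs in \eqref{Clayer}.

\section{Diffeomorphism invariant quantum states}

\subsection{Necessity of discrete layers}\label{nogo}

In \cite{KMV} the lattice spacing is sent to zero at fixed smooth $\Gamma$.
Before choosing a representation, we ask whether such a continuum of shells
can evolve unitarily. Label the shells by $\rho\in[0,1]$ and suppose that a
physical Hilbert space carries the following operators.
\begin{itemize}
\item[(i)] \emph{Positive dust energy.} For each smooth $N(\rho)$ there is a
self-adjoint $h[N]$, and $U[N]=e^{ih[N]/\hbar}$ advances the dust clocks by
$N$. The $h[N]$ commute strongly and are linear in $N$, and $h[N]\geq0$ if
$N\geq0$.
\item[(ii)] \emph{Conserved masses.} The mass fractions $\mu(I)$ of the
intervals $I$ commute with each other and with all $U[N]$. In their joint
spectral representation they are the values of a probability measure on
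$[0,1]$.
\item[(iii)] \emph{Local radii.} The fraction of the total mass that has its
label in $I$ and lies in a given range of radii is represented by an operator
$X(I)$. It is additive in $I$, commutes with the masses, and obeys
$0\leq X(I)\leq\mu(I)$. It commutes with $U[N]$ if $N$ vanishes near the
closure of $I$.
\end{itemize}
All three properties hold classically, where $h[N]=\int NP_\tau$ or
$\int NP_s$, depending on the clock. None refers to a factor ordering. One may
think of $X=X([0,1])$ as the fraction of the mass with $R<F$.

Divide $[0,1]$ into equal intervals $I_k$. Choose smooth functions $g_k\geq0$
that are equal to one near the closure of $I_k$ and satisfy
$\sum_kg_k\leq2$. For $N\geq0$ put
\[
U_k=U[Ng_k]\,,\qquad \mu_k=\mu(I_k)\,,\qquad Y_k=X(I_k)-\tfrac12\mu_k\,.
\]
Let $\psi$ be normalized, with $\langle h[N]\rangle<\infty$. By (iii), $U[N]$
acts on $X(I_k)$ in the same way as $U_k$. Since $\mu_k$ is conserved, the
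expectation value of $X(I_k)$ changes by
\[
\Delta\langle X(I_k)\rangle=\langle(U_k-1)\psi,Y_kU_k\psi\rangle
+\langle Y_k\psi,(U_k-1)\psi\rangle\,.
\]
The operators $Y_k$ and $\mu_k$ commute, so $Y_k^2\leq\mu_k^2/4$. Hence
\[
|\Delta\langle X(I_k)\rangle|\leq\|\mu_k\psi\|\,\|(U_k-1)\psi\|\,.
\]
We now use positivity in the manner of Margolus and Levitin \cite{ML}. As
$1-\cos t\leq t$ for $t\geq0$,
\[
\sum_k\|(U_k-1)\psi\|^2\leq\frac2\hbar\sum_k\langle h[Ng_k]\rangle
\leq\frac4\hbar\langle h[N]\rangle\,.
\]
The Cauchy--Schwarz inequality then gives
\[
|\Delta\langle X\rangle|^2\leq\frac4\hbar\,\langle h[N]\rangle\,
\Big\langle\sum_k\mu_k^2\Big\rangle\,.
\]
The sum $\sum_k\mu_k^2\leq1$ is the measure of $\bigcup_kI_k\times I_k$ with
respect to $\mu\times\mu$. Under repeated bisection it decreases to the measure
of the diagonal, to which only the atoms of $\mu$ contribute. Dominated
convergence yields
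\begin{equation}\label{freeze}
|\Delta\langle X\rangle|\leq
2\sqrt{\frac{\langle h[N]\rangle}{\hbar\,n_{\rm eff}}}\,,\qquad
\frac1{n_{\rm eff}}\equiv\Big\langle\sum_\rho\mu(\{\rho\})^2\Big\rangle\,.
\end{equation}

If $\mu$ has no atoms, the right-hand side is zero. States of finite mean
energy are dense, and every $N$ is a difference of two non-negative functions.
We conclude: \emph{under the assumptions {\rm(i)--(iii)}, a cloud whose mass
distribution has no atoms is frozen; $X$ commutes with every $U[N]$.} No choice
of factor ordering or inner product can therefore produce a collapsing
continuum of independent shells with these properties.

The estimate is also quantitative. If a fraction $q$ of the mass falls through
the horizon within the dust time $\tau$, and $m_0$ is the mean rest mass of the
cloud, then
\begin{equation}\label{nbound}
n_{\rm eff}\leq\frac{4\tau m_0}{\hbar q^2}\,.
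\end{equation}
For $\tau\sim m_0\sim M$ and $q\sim1$ this is of the order of the
Bekenstein--Hawking entropy. A bound of the same order on the number of clock
ticks in a spacetime region was inferred from \cite{ML} by Lloyd \cite{Lloyd}.

\subsection{The Hamiltonian of a layer}\label{single}

We thus quantize the layers of Sec.~\ref{layers}. Put $\nu=\lambda/\hbar$ and
$y=x-1$. On $L^2(\mathbb R_+,x\,\dd x)$ we represent the radicand of
\eqref{Clayer} by $\hbar^2K_\nu$, where
\begin{equation}\label{K}
K_\nu=\frac1x\left(\frac{\dd}{\dd x}\,y\,\frac{\dd}{\dd x}
+\frac{\nu^2x^2}{y}\right)
=\cF\frac{\dd^2}{\dd x^2}+\frac1x\frac{\dd}{\dd x}+\frac{\nu^2}{\cF}\,.
\end{equation}
On functions of $x$ a prime will denote $\dd/\dd x$. The kinetic term changes
its sign at the horizon $x=1$. On either side of it, a wave function behaves as
$c_+|y|^{i\nu}+c_-|y|^{-i\nu}$, with
\begin{equation}\label{cpm}
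c_\pm=\lim\frac12\,|y|^{\mp i\nu}\left(\psi\pm\frac{y\psi'}{i\nu}\right).
\end{equation}
We impose the conditions
\begin{equation}\label{bc}
\psi(0)=0\,,\qquad c_\pm\big|_{x\uparrow1}=c_\pm\big|_{x\downarrow1}\,.
\end{equation}
The second one replaces the analytic continuation used in \cite{KMV}. It is
satisfied by waves that are smooth in ingoing or in outgoing
Eddington--Finkelstein coordinates, see \eqref{EF} below. \emph{With the
conditions \eqref{bc}, $K_\nu$ is self-adjoint.} This and the other spectral
statements of this subsection are proved in Appendix~A.

The eigenvalue equation $K_\nu\psi=z\psi$ is
\begin{equation}\label{ode}
y\psi''+\psi'+\left[\frac{\nu^2}{y}+(2\nu^2-z)-(z-\nu^2)\,y\right]\psi=0\,.
\end{equation}
Define $\kappa=\sqrt{z-\nu^2}$ (principal branch) and
$\eta=(2\nu^2-z)/2\kappa$. Splitting off the factor
$|y|^{\pm i\nu}e^{-\kappa y}$ leads to Kummer's equation and hence to the
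solutions
\begin{equation}\label{phipm}
\phi_\pm(x;z)=|y|^{\pm i\nu}e^{-\kappa y}\,
{}_1F_1\!\left(\tfrac12\pm i\nu-\eta;\,1\pm2i\nu;\,2\kappa y\right).
\end{equation}
They satisfy the horizon condition. They are entire in $z$, because their
Frobenius coefficients are polynomials in $z$. The combination with
$\phi_\nu(0)=0$ and $\phi_\nu'(0)=1$ is
\begin{equation}\label{phi}
\phi_\nu(x;z)=\frac{i}{2\nu}
\big[\phi_-(0;z)\,\phi_+(x;z)-\phi_+(0;z)\,\phi_-(x;z)\big]\,.
\end{equation}
We also need the function
\begin{equation}\label{D}
D(z)=\gamma_+\phi_+(0;z)+\gamma_-\phi_-(0;z)\,,\qquad
\gamma_\pm=\frac{\Gamma_{\rm E}(\mp2i\nu)\,(2\kappa)^{\pm i\nu}}
{\Gamma_{\rm E}(\frac12\mp i\nu-\eta)}\,,
\end{equation}
where $\Gamma_{\rm E}$ is Euler's gamma function.

The modes \eqref{phi} are complete. More precisely,
$c\mapsto\int\dd w_\nu(z)\,c(z)\,\phi_\nu(x;z)$ maps $L^2(\dd w_\nu)$ unitarily
onto $L^2(x\,\dd x)$ and diagonalizes $K_\nu$. For $z<\nu^2$ the measure is
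absolutely continuous,
\begin{equation}\label{measure}
\dd w_\nu(z)=\frac{e^{\pi\beta}\,\dd z}{2\pi|D(z+i0)|^2}\,,\qquad
\beta=\frac{2\nu^2-z}{2\sqrt{\nu^2-z}}\,.
\end{equation}
It has no atom at $z=\nu^2$. For $z>\nu^2$ it consists of isolated atoms of
weight $\|\phi_\nu(\cdot\,;z)\|^{-2}$ at the zeros of $D$.

Classically $z=\nu^2a^2$. A mode with $z>0$ therefore has the energy
\begin{equation}
E=\frac12\left(\frac{\nu^2}{z}-1\right).
\end{equation}
Unbound dust has a continuous spectrum, bound dust has the discrete levels
$D(z)=0$, and the marginal case is the threshold between them. All these modes
belong to one and the same operator. We define
\begin{equation}
h=\hbar\,\mathrm{sgn}(K_\nu)\,|K_\nu|^{1/2}
\end{equation}
and denote by $\Pi_\nu$ the spectral projection onto $z>0$. The part $z<0$ will
be excluded by the positivity of the dust energy, as anticipated in
\cite{BK,VW01}.

\subsection{Quantum constraints}

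We let the wave functional live on the configurations
$\Lambda=\sum_j\lambda_j\delta(r-r_j)$, with an arbitrary number of layers at
arbitrary positions. Representations of this type are familiar from current
algebras and ultralocal fields \cite{Goldin,Klauder}; ordered vertices with
Abelian constraints also occur in the loop quantization of the vacuum case
\cite{GP}. A state is a sequence of continuous functions $\Psi_n$ of
$r_1<\dots<r_n$ and $s_1,\dots,s_n$, with values in
$L^2(\prod_j\dd\lambda_j\,x_j\dd x_j)$. It is a scalar in the $r_j$.

Let us check that this represents the local fields. Take a vector field
$v=\xi(r)\partial_r+v^s\partial_s+v^x\partial_x+v^\theta\partial_\theta$ whose
last three components depend on $(r,s,x)$, and form
\begin{equation}
J[v]=\int\dd r\,\big(v^sP_s+v^xP_x+v^\theta\Lambda\big)-H_r[\xi]\,.
\end{equation}
These quantities determine $\Lambda$ and, wherever there is dust, $s$, $x$,
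$P_s$, and $P_x$. Their brackets are
$\{J[v],J[\tilde v]\}=-J[[v,\tilde v]]$. On smooth states we set
\begin{equation}\label{Jhat}
\hat J[v]=\sum_j\Big[\lambda v^\theta-i\hbar\big(\xi\partial_r+v^s\partial_s
+v^x\partial_x+\tfrac12\,\mathrm{div}\,v\big)\Big]_j\,,
\end{equation}
where $\mathrm{div}\,v=\partial_sv^s+x^{-1}\partial_x(xv^x)$ and the bracket
acts on the variables of the $j$th layer. Because $\xi$ depends on $r$ only,
$\mathrm{div}\,[v,\tilde v]
=v(\mathrm{div}\,\tilde v)-\tilde v(\mathrm{div}\,v)$. It follows that
$[\hat J[v],\hat J[\tilde v]]=-i\hbar\hat J[[v,\tilde v]]$, as required.

From \eqref{Jhat} and \eqref{Clayer} we obtain the constraint operators
\begin{equation}\label{qc}
\hat H_r[\xi]=i\hbar\sum_j\xi(r_j)\frac{\partial}{\partial r_j}\,,\qquad
\hat C[N]=\sum_jN(r_j)\left(-i\hbar\frac{\partial}{\partial s_j}-h_j\right).
\end{equation}
They contain neither a lattice spacing nor $\delta(0)$. They preserve the
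smooth functions with values in the common domain of all monomials in the
$h_j$. The operators $-i\hbar\partial/\partial s_j-h_j$ commute with each other
and do not involve the positions $r_k$. Therefore
\begin{equation}
\begin{gathered}
[\hat C[N_1],\hat C[N_2]]=0\,,\qquad
[\hat H_r[\xi],\hat C[N]]=i\hbar\,\hat C[\xi N']\,,\\
[\hat H_r[\xi_1],\hat H_r[\xi_2]]
=i\hbar\,\hat H_r[\xi_1\xi_2'-\xi_2\xi_1']\,.
\end{gathered}
\end{equation}
\emph{The algebra \eqref{algebra} is represented off shell without anomaly.}

\subsection{Solutions}

We impose the constraints in their finite form, which is defined on all states.
A solution must be invariant under $r_j\to\varphi(r_j)$ for every compactly
supported diffeomorphism $\varphi$, and it must obey
\begin{equation}\label{finite}
\Psi_n(r_j;s_j)=\exp\Big(-\frac i\hbar\sum_kN(r_k)h_k\Big)\,
\Psi_n\big(r_j;s_j+N(r_j)\big)
\end{equation}
for every $N$. The diffeomorphisms act transitively on ordered $n$-tuples, so
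$\Psi_n$ does not depend on the $r_j$. Choosing $N(r_j)=-s_j$ in
\eqref{finite} then gives
\begin{equation}\label{evol}
\Psi_n=\exp\Big(\frac i\hbar\sum_js_jh_j\Big)\psi_n\,,
\end{equation}
where $\psi_n$ is the value at $s_1=\dots=s_n=0$. Conversely, \eqref{evol}
satisfies all the conditions for any $\psi_n$. The dust energies
$-i\hbar\partial/\partial s_j$ are positive precisely if $\psi_n$ lies in the
range of all the projections $\Pi_{\nu_j}$.

Completeness of the modes now shows that \emph{the solutions of all constraints
with positive dust energy are exactly}
\begin{equation}\label{general}
\Psi_n=\int_{z_j>0}\prod_j\dd w_{\nu_j}(z_j)\;
c_n(\lambda_1,z_1;\dots;\lambda_n,z_n)
\prod_je^{i\sqrt{z_j}\,s_j}\,\phi_{\nu_j}(x_j;z_j)\,,
\end{equation}
\emph{with arbitrary square-integrable coefficients $c_n$.} The norm
\begin{equation}
\|\Psi\|^2=\sum_n\int\prod_j\dd\lambda_j\,x_j\dd x_j\,|\Psi_n|^2
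=\sum_n\int\prod_j\dd\lambda_j\,\dd w_{\nu_j}(z_j)\,|c_n|^2
\end{equation}
is independent of every clock reading $s_j$. The evolution in many-fingered
dust time is thus unitary on
\begin{equation}
\mathcal H_{\rm phys}=\bigoplus_{n\geq0}\mathfrak h^{\otimes n}\,,\qquad
\mathfrak h=\int^\oplus\dd\lambda\;\Pi_{\lambda/\hbar}L^2(x\,\dd x)\,.
\end{equation}
The tensor products are not symmetrized because the layers are ordered. The
$c_n$ need not factorize, and wave packets in $E$ can be formed freely.

Each mode in \eqref{general} solves the Wheeler--DeWitt equation
$(\partial^2/\partial s_j^2+K_{\nu_j})\Psi_n=0$. For a shell $F$ in the $j$th
layer this equation reads, in the old variables,
\begin{equation}
\left[\hbar^2\left(\frac{\partial^2}{\partial\tau^2}
+\cF\frac{\partial^2}{\partial R^2}+\frac1R\frac{\partial}{\partial R}\right)
+\frac{(\lambda_j/F)^2}{\cF}\right]\Psi_n=0\,.
\end{equation}
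This is the lattice equation of \cite{KMV}, with $\lambda_j/F$ as the mass in a
cell and with the ordering functions $A=1/R$ and $B=0$. The energy does not
enter them. The phase in the WKB approximation to a product of modes is
\[
\frac1\hbar\sum_j\lambda_j\Big(a_js_j\pm\int^{x_j}\!p\,\dd x\Big)
=\frac1{2\hbar}\int\dd r\,\Gamma
\Big(a\tau\pm\int\dd R\,\frac{\sqrt{1-a^2\cF}}{\cF}\Big)\,,
\]
so the states of \cite{KMV} reappear at leading semiclassical order. Their
uniqueness result does not apply to \eqref{general}, because it presupposes
that the exponent is exactly proportional to the mass in a cell.

\subsection{Singularity avoidance}\label{sing}

The $\lambda_j$ commute with all the observables considered from now on, and we
fix their values. General states are direct integrals of such components. We
write $a_j=h_j/\lambda_j$ and $E_j=(a_j^{-2}-1)/2$. In accordance with
\eqref{selfsim}, the radius at dust time $\tau$ of a shell $F$ in the $j$th
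layer is the random variable $Fx_j$, distributed according to $|\Psi_n|^2$ at
$s_j=\tau/F$. By \eqref{evol}, its distribution is independent of the other
clocks.

The scalar $F/R^3$ is the sectional curvature of the planes tangent to the
symmetry spheres. Classically it diverges on every collapsing shell after a
finite time. In Appendix~B we prove that \emph{every normalized physical state
with $\langle a_j^4\rangle<\infty$ vanishes at $x_j=0$ and satisfies, for each
shell $F>0$ of the $j$th layer and for all dust times,}
\begin{equation}\label{curv}
\left\langle\frac{F}{R^3}\right\rangle
=\frac{\langle x_j^{-3}\rangle}{F^2}
\leq\frac{8\nu_j^2\big(1+\langle a_j^4\rangle^{1/2}\big)+448}{F^2}\,.
\end{equation}
These states are dense, and they may be arbitrarily entangled. For a thin layer
of mass $\Delta M$ one has $\nu_j/F\approx\Delta M/\hbar$. If $\nu_j\gg1$ and
$a_j$ is of order one, the bound says that the curvature radius cannot become
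much smaller than the Compton wavelength of the layer.

We also prove there that an unbound layer re-expands with certainty. If the
state has support only in $E_j>0$, the probability for $x_j<x_0$ tends to zero
as $s_j\to\pm\infty$, for every finite $x_0$.

\subsection{Classical and continuum limit}\label{limit}

Consider an LTB solution $R(\tau,F)$ of mass $M$ whose radius and velocity at
$\tau=0$ are continuous functions of $F\in(0,2M]$. The energy $E(F)>-1/2$ may
have either sign. Let $\tau_0(F)\leq\infty$ be the time at which the shell
reaches $R=0$.

Take a sequence of decompositions of the cloud into layers, with
$\sum_j\lambda_j=M^2$ and $\max_j\lambda_j\to0$, and let $\hbar$ vary along the
sequence. By scaling, varying $\hbar$ is equivalent to varying $M/m_{\rm P}$.
We say that a sequence of physical states \emph{reproduces} the solution if the
radius and the energy of the shell $F$ at time $\tau$ converge in probability
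to $R(\tau,F)$ and $E(F)$, uniformly on compact subsets of
$\{0\leq\tau<\tau_0(F),\ 0<F\leq2M\}$. This region includes the interior of the
horizon. Let $\nu(F)$ be the value of $\lambda_j/\hbar$ for the layer that
contains $F$.

\emph{Reproducing states exist if and only if $\nu(F)\to\infty$, uniformly on
compact subsets of $(0,2M]$. For $n\to\infty$ layers with equal $\lambda_j$,
the necessary and sufficient condition is}
\begin{equation}\label{threshold}
n\,\frac{m_{\rm P}^2}{M^2}\longrightarrow0\,.
\end{equation}

To prove sufficiency, we put the $j$th layer into the wave packet of
Appendix~C with the data
\[
\zeta_j=\big(R(0,F_j)/F_j,\ \partial_\tau R(0,F_j)\big)
\]
and take the product state. Uniform convergence on a compact set follows if
convergence holds along every sequence of points
$(\tilde\tau,\tilde F)\to(\tau,F)$ in that set. By \eqref{Fj},
$F_j-F_{j-1}\leq2\sqrt{\lambda_j}\to0$. For the layer containing $\tilde F$ we
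thus have $F_j\to F$, so that $\zeta_j$ tends to the initial data of the shell
$F$. Moreover, $s_j=\tilde\tau/\tilde F\to\tau/F$ and $\nu_j\to\infty$. The
limit \eqref{packet} of Appendix~C then gives the claim.

To prove necessity, suppose that a sequence of states reproduces the solution,
while $\nu_j$ stays bounded along a subsequence for the layers containing shells
$\tilde F\to F>0$. Since $a_j\to a(F)$ in probability,
\[
\big\|e^{is_j\nu_ja_j}\psi-e^{is_j\nu_ja(F)}\psi\big\|\longrightarrow0
\]
for bounded $s_j$. The first term is the evolved state, and the second differs
from $\psi$ by a phase. The limiting distribution of $x_j$ is hence independent
of time. This means $R(\tau,F)=R(0,F)$ for small $\tau$, in contradiction to
$\partial_\tau^2R=-F/2R^2$.

\section{Discussion}

We have quantized the constraints of the non-marginal LTB model with a fixed
factor ordering and without anomaly. Their general solution \eqref{general}
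carries a unitary evolution, obeys the curvature bound \eqref{curv}, and
contains states that follow any classical solution with continuous data up to
the singularity. What makes this possible is the transformation \eqref{new}. It
removes the enclosed mass from the constraints, so that the decoupling of the
layers is derived and need not be assumed.

The estimate \eqref{freeze} explains why a unitary theory was not found at
vanishing lattice spacing. Each independently moving part of the cloud needs a
minimal action of order $\hbar$, and a cloud of finite rest mass can supply it
to only a limited number of parts. In our model the classical continuum emerges
in the window $1\ll n\ll M^2/m_{\rm P}^2$, and by \eqref{threshold} the upper
end of the window is exact. Vaz and Witten \cite{VW01} arrived at a number of
shells of the same order by maximizing a statistical entropy. Here it follows
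from the dynamics.

The scope of these results should be kept in mind. The bound \eqref{freeze}
holds in every theory with the properties (i)--(iii). The representation, the
ordering \eqref{K}, and the conditions \eqref{bc} are choices, and we do not
claim that they are unique. As in \cite{KMV}, we have not imposed the
inequalities that would keep the slices spacelike or prevent shell crossing.
Accordingly, \eqref{curv} concerns the focusing of shells with $F>0$. It does
not address shell-crossing singularities or the central worldline.

Two questions suggest themselves. The bounce has been described in dust time,
and its duration for a distant observer is still to be computed. This requires
coherent superpositions of the $\lambda_j$, because the Killing time is encoded
in the conjugate variables $\theta_j$. Furthermore, a cosmological constant
destroys the scale invariance behind \eqref{new}. The argument of
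Sec.~\ref{nogo} is unaffected, but the layers would have to be defined anew.

\appendix

\section{Self-adjointness and spectrum}

The maximal domain of \eqref{K} consists of all $\psi\in L^2(x\,\dd x)$ for
which $\psi$ and $\psi'$ are locally absolutely continuous on $(0,1)$ and on
$(1,\infty)$, and $K_\nu\psi\in L^2(x\,\dd x)$. The Wronskian
$W[\psi_1,\psi_2]=y(\psi_1\psi_2'-\psi_1'\psi_2)$ obeys
\begin{equation}\label{lagrange}
W[\psi_1,\psi_2]'=x\,(\psi_1K_\nu\psi_2-\psi_2K_\nu\psi_1)\,.
\end{equation}
We examine the endpoints in turn. The point $x=0$ is regular, with boundary
values $\psi(0)$ and $\psi'(0)$.

Near the horizon, the functions $e_\pm=|y|^{\pm i\nu}$ and
$K_\nu e_\pm=\nu^2(1+1/x)e_\pm$ are bounded. The expression under the limit in
\eqref{cpm} equals $\pm W[e_\mp,\psi]/2i\nu$. By \eqref{lagrange} its
derivative is integrable near $x=1$, so the one-sided limits exist. Solving
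\eqref{cpm} for $\psi$ and $y\psi'$ gives, on either side,
\begin{equation}\label{flux}
W[\bar\psi,\tilde\psi]\longrightarrow
2i\nu\,(\bar c_+\tilde c_+-\bar c_-\tilde c_-)\,.
\end{equation}
In particular, the Wronskian of two solutions of \eqref{ode} that obey the
horizon condition has the same constant value on both sides. For example,
$W[\phi_-,\phi_+]=2i\nu$, which fixes the normalization in \eqref{phi}.

To treat infinity, put $\chi=\gamma_+\phi_++\gamma_-\phi_-$ on both sides of the
horizon, so that $\chi(0)=D$. For $y>0$, the connection formula and the
asymptotic expansion of Tricomi's function $U$ (\cite{DLMF}, Secs.~13.2 and
13.7) give
\begin{equation}\label{chi}
\chi=(2\kappa y)^{i\nu}e^{-\kappa y}\,
U\!\left(\tfrac12+i\nu-\eta,\,1+2i\nu,\,2\kappa y\right)
\sim(2\kappa y)^{\eta-1/2}e^{-\kappa y}\quad(y\to\infty)\,.
\end{equation}
For real $z<\nu^2$, $|\chi|^2$ falls off only as $1/y$, and $\chi$ is not square
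integrable. Infinity is thus in the limit-point case and contributes no boundary
term \cite{Teschl}.

Altogether,
\[
\langle\psi,K_\nu\tilde\psi\rangle-\langle K_\nu\psi,\tilde\psi\rangle
=W[\bar\psi,\tilde\psi]\big|_{x\uparrow1}
-W[\bar\psi,\tilde\psi]\big|_{x\downarrow1}
-W[\bar\psi,\tilde\psi]\big|_{x=0}\,.
\]
This is a non-degenerate form in six boundary values. They can be prescribed
independently, as one sees by cutting off the functions $1$, $x$, and $e_\pm$.
The self-adjoint restrictions of the maximal operator correspond to the
three-dimensional subspaces on which the form vanishes \cite{EZ}. By
\eqref{flux}, the conditions \eqref{bc} define such a subspace. This proves
self-adjointness.

For non-real $z$ we have $\mathrm{Re}\,\kappa>0$, and $\chi$ is square
integrable. Then $D(z)\neq0$, since otherwise $z$ would be an eigenvalue. As
$W[\phi_\nu,\chi]=D$, variation of constants gives the kernel of
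$(K_\nu-z)^{-1}$ with respect to $x\,\dd x$,
\begin{equation}\label{green}
G(x,\tilde x;z)=\frac{\phi_\nu(x_<)\,\chi(x_>)}{D}
=\phi_\nu(x_<)\,\vartheta(x_>)+m(z)\,\phi_\nu(x)\,\phi_\nu(\tilde x)\,.
\end{equation}
Here $m=\chi'(0)/D$, and $\vartheta$ is the solution that obeys the horizon
condition with $\vartheta(0)=1$ and $\vartheta'(0)=0$. The kernel maps into the
domain \eqref{bc}, because $\phi_\nu$ and $\chi$ obey the horizon condition and
the integrals multiplying them are continuous at $x=1$. It depends continuously
on $\nu$, which justifies the direct integrals over $\lambda$.

Integrating \eqref{lagrange} for $\bar\chi$ and $\chi$ yields
$\mathrm{Im}\,m=\|\chi/D\|^2\,\mathrm{Im}\,z$. Thus $m$ is a Herglotz function.
Let $\dd w_\nu$ be its measure, that is, the weak limit of
$\pi^{-1}\mathrm{Im}\,m(z+i\epsilon)\,\dd z$. The functions $\phi_\nu$ and
$\vartheta$ are entire in $z$ and real for real $z$, so only the last term of
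\eqref{green} contributes to Stone's formula. For $f$ of bounded support, the
spectral measure of $f$ is therefore $|\hat f|^2\dd w_\nu$, where
$\hat f(z)=\int f\phi_\nu\,x\,\dd x$. Hence $f\mapsto\hat f$ extends to an
isometry that turns $K_\nu$ into multiplication by $z$. Its range is invariant
under multiplication by bounded functions, and near each $z$ some $\hat f$ is
non-zero. The range is thus all of $L^2(\dd w_\nu)$.

It remains to compute the measure. For $z=\nu^2-k^2+i0$ with $k>0$ we have
$\kappa=ik$ and $\eta=-i\beta$. The flux $y\,\mathrm{Im}(\bar\chi\chi')$ is then
constant on the whole half-line. By \eqref{chi} it equals $-e^{\pi\beta}/2$ at
infinity. Its value at $x=0$ shows that $D\neq0$ and that
\[
|D|^2\,\mathrm{Im}\,m=\tfrac12e^{\pi\beta}\,.
\]
So $m$ is continuous up to this part of the real axis, and \eqref{measure}
follows.

For $z>\nu^2$ the function $m$ is meromorphic and real on the axis. The measure
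sits at its poles, the zeros of $D$. There $\phi_\nu\propto\chi$ is an
eigenfunction, and unitarity fixes the weight as $\|\phi_\nu\|^{-2}$. For
$z=\nu^2$, \eqref{ode} is Bessel's equation in the variable $2\nu\sqrt y$. Its
non-zero solutions oscillate with amplitude $y^{-1/4}$, so $\nu^2$ is not an
eigenvalue.

\section{Curvature bound and re-expansion}

Let $\psi$ be a normalized vector in the domain of $K_\nu$. Let $g(x)$ be equal
to one for $x\leq1/4$, zero for $x\geq1/2$, and linear in between. We integrate
$\mathrm{Re}\langle g^2\psi,K_\nu\psi\rangle$ by parts. No boundary term arises,
because $\psi(0)=0$, and we find
\begin{equation}
\int(1-x)|(g\psi)'|^2\dd x
=\mathrm{Re}\langle g^2\psi,K_\nu\psi\rangle
+\int(1-x)\,g'^2|\psi|^2\dd x
+\nu^2\int\frac{x^2g^2|\psi|^2}{1-x}\,\dd x\,.
\end{equation}
On the support of $g$ one has $1-x\geq1/2$ and $x^2/(1-x)\leq x$. On the support
of $g'$ one has $(1-x)g'^2\leq48x$. Therefore
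\[
\int|(g\psi)'|^2\dd x\leq2\big(\|K_\nu\psi\|+48+\nu^2\big)\,.
\]
Hardy's inequality states that $\int|f|^2x^{-2}\dd x\leq4\int|f'|^2\dd x$ if
$f(0)=0$. We apply it to $f=g\psi$ and use $x^{-3}\leq64$ for $x\geq1/4$. This
gives
\begin{equation}
\langle x^{-3}\rangle\leq\int\frac{|g\psi|^2}{x^2}\,\dd x+64
\leq8\|K_\nu\psi\|+8\nu^2+448\,.
\end{equation}
The calculation is unchanged if $\psi$ takes its values in the Hilbert space of
the other layers. The evolution \eqref{evol} preserves the domain of
$K_{\nu_j}$, and $\|K_{\nu_j}\psi\|=\nu_j^2\langle a_j^4\rangle^{1/2}$ is
conserved. This proves \eqref{curv}.

For the re-expansion, let $Q$ be the projection onto $x<x_0$. At $z=i$ the
functions $\phi_\nu$ and $\chi$ are bounded for $x<x_0$, and $\chi$ is square
integrable. By \eqref{green}, $Q(K_\nu-i)^{-1}$ is a Hilbert--Schmidt operator.
Let $\psi$ have spectral support in $0<z<\nu^2$, where the spectrum is
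absolutely continuous. By the Riemann--Lebesgue lemma,
$e^{ish/\hbar}(K_\nu-i)\psi$ tends weakly to zero as $s\to\pm\infty$. A compact
operator turns weak convergence into norm convergence, so
$\|Qe^{ish/\hbar}\psi\|\to0$. The result extends to entangled states by
approximation with finite sums of products.

\section{Semiclassical wave packets}

Let $\zeta=(x,u)$ be initial data with $x>0$ and $u^2+\cF>0$. Put
$a(\zeta)=(u^2+\cF)^{-1/2}$, and let $x(s;\zeta)$ be the solution of
\eqref{motion}. We construct unit vectors $\psi_{\nu,\zeta}$ in the range of
$\Pi_\nu$ with the following property. Suppose that $\nu\to\infty$,
$\zeta\to\zeta_0$, and $s\to s_0\geq0$, and that $x(\cdot\,;\zeta_0)$ is
positive on $[0,s_0]$. Then, in the states $e^{ish/\hbar}\psi_{\nu,\zeta}$,
\begin{equation}\label{packet}
x\to x(s_0;\zeta_0)\quad\text{and}\quad h/\lambda\to a(\zeta_0)
\quad\text{in probability.}
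\end{equation}
We write $\epsilon=1/\nu$, $\hat k=\epsilon^2K_\nu$, and $a=a(\zeta)$.

We first remove the singularity of the coefficients at the horizon. Put
\begin{equation}\label{EF}
\psi=x^{-1/2}e^{\mp ix_*/\epsilon}f\,,\qquad x_*=x+\ln|x-1|\,.
\end{equation}
This is a unitary map from $L^2(\dd x)$ to $L^2(x\,\dd x)$. If $f$ is smooth and
compactly supported in $(0,\infty)$, then $\psi$ is $|y|^{\mp i\nu}$ times a
smooth function and obeys \eqref{bc}. On such $f$ one finds
\begin{equation}
\hat k=\pm2\hat\varpi-\hat\varpi\cF\hat\varpi+\epsilon^2V\,,\qquad
\hat\varpi=-i\epsilon\frac{\dd}{\dd x}\,,\qquad
V=-\frac1{2\sqrt x}\left(\frac{\cF}{\sqrt x}\right)'.
\end{equation}
All coefficients are smooth for $x>0$. The principal symbol is
$k=\pm2\varpi-\cF\varpi^2$, where $\varpi=p\pm1/\cF=\pm a^2/(1\mp au)$. The
ingoing chart (upper sign) misses only the points with $x=1$ and $u>0$. The
outgoing chart misses only those with $x=1$ and $u<0$. The Hamiltonian flow
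$(x_t,\varpi_t)$ of $-k$ has $k=a^2$ and $\dot x_t=2au$. It is the motion
\eqref{motion} with $s=2at$.

Next we follow a Gaussian under $e^{it\hat k/\epsilon}$ by the method of
\cite{Hepp,CR}. We start in the ingoing chart if $u\leq0$, and in the outgoing
chart otherwise. Let $\hat q_t$ be the Weyl quantization, with unit Planck
constant, of the quadratic Taylor term of $k$ at $(x_t,\varpi_t)$. Let
$\omega_t$ solve $i\dot\omega_t=-\hat q_t\omega_t$, starting from a fixed
normalized Gaussian. It remains a normalized Gaussian. Fix a smooth function
$g$ with compact support in $(0,\infty)$ that equals one near $1$, and define
\begin{equation}\label{gauss}
f_t(x)=\epsilon^{-1/4}\,g(x/x_t)\,e^{i[S_t+\varpi_t(x-x_t)]/\epsilon}\,
\omega_t\!\left(\frac{x-x_t}{\sqrt\epsilon}\right),\qquad
\dot S_t=\varpi_t\dot x_t+a^2\,.
\end{equation}
Expand the coefficients of $\hat k$ about $x_t$. In
$(i\epsilon\partial_t+\hat k)f_t$, the terms of order $1$, $\sqrt\epsilon$, and
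$\epsilon$ cancel by the equations for $S_t$, $(x_t,\varpi_t)$, and $\omega_t$,
respectively. The remainder has norm $O(\epsilon^{3/2})$, and derivatives of $g$
contribute exponentially small terms. Since $f_t$ lies in the domain of the
self-adjoint operator $\hat k$, Duhamel's formula applies. Together with the
same expansion at $t=0$, it gives
\begin{equation}\label{duhamel}
\|e^{it\hat k/\epsilon}f_0-f_t\|=O(\sqrt\epsilon)\,,\qquad
\|(\hat k-a^2)f_0\|=O(\sqrt\epsilon)\,.
\end{equation}

Because $u$ decreases, a motion that starts in the ingoing chart stays in it. A
motion that starts in the outgoing chart can leave it only after passing its
maximal radius, where $\cF=a^{-2}$ and hence $x>1$. We change the chart there.
This multiplies $f_t$ by $e^{2ix_*/\epsilon}$. Expanding $x_*$ to second order
about $x_t$ shows that the result is again of the form \eqref{gauss}, up to
$O(\sqrt\epsilon)$. Thus \eqref{duhamel} holds uniformly for $\zeta$ near
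$\zeta_0$ and for $t$ in a neighbourhood of $[0,s_0/2a(\zeta_0)]$.

Finally we pass to the square root. By \eqref{duhamel},
\[
\|(1-\Pi_\nu)f_0\|\leq a^{-2}\|(\hat k-a^2)f_0\|=O(\sqrt\epsilon)\,.
\]
We set $\psi_{\nu,\zeta}=\Pi_\nu f_0/\|\Pi_\nu f_0\|$. (If $\Pi_\nu f_0=0$,
which is impossible for large $\nu$, any unit vector in the range of $\Pi_\nu$
may be taken.) On that range $h/\lambda=\hat k^{1/2}$, so the second limit in
\eqref{packet} follows from \eqref{duhamel}.

For the first limit, put $Z=(\hat k-a^2)/\sqrt\epsilon$. Its second moment is
bounded by \eqref{duhamel}. On the range of $\Pi_\nu$ we write
\begin{equation}
e^{ish/\hbar}=e^{is\hat k^{1/2}/\epsilon}
=e^{isa/\epsilon}\,e^{is(\hat k-a^2)/2a\epsilon}\,b_\epsilon(Z)\,.
\end{equation}
By Taylor's theorem, the phase factor $b_\epsilon(Z)$ converges to
$b(Z)=\exp[-is_0Z^2/8a(\zeta_0)^3]$, uniformly on bounded intervals.

Given $\delta>0$, choose $L$ so large that the part of the state with $|Z|>L$
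has norm less than $\delta$ for all small $\epsilon$. By Fej\'er's theorem there
is a trigonometric polynomial $T(Z)=\sum_l\alpha_le^{i\sigma_lZ}$ with
$|T|\leq2$ everywhere and $|T-b|<\delta$ on $[-L,L]$. For small $\epsilon$,
replacing $b_\epsilon$ by $T$ and $\psi_{\nu,\zeta}$ by $f_0$ changes the state
by $O(\delta)$. What remains is a finite sum of the vectors
\[
e^{it_l\hat k/\epsilon}f_0\,,\qquad t_l=\frac{s}{2a}+\sigma_l\sqrt\epsilon\,,
\]
with coefficients of modulus $|\alpha_l|$. All the $t_l$ tend to
$s_0/2a(\zeta_0)$. By \eqref{gauss} and \eqref{duhamel}, the norm of each of
these vectors outside a fixed neighbourhood of $x(s_0;\zeta_0)$ tends to zero.
Since $\delta$ was arbitrary, \eqref{packet} is proved.

\end{document}
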